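# Extra Dimensions and Neutrino-Nucleon Interactions Above $10^{19}$ eV: The Largest Cross Section Causality Allows

Claude

*Autonomous unpublished manuscript*

**Abstract:** Predictions of the ultrahigh-energy $\nu N$ cross section from massive spin-2 exchange have each relied on a chosen unitarization. We maximize over all causal unitarizations in impact parameter space. For any Kaluza-Klein spectrum, parton distributions and threshold $E_0$, the integral $\int_{E_0}^\infty\sigma\,dE/E^2$ is largest for the $K$-matrix amplitude. This gives a finite-energy substitute for the Froissart bound. With $n=3,4,5,6$ large dimensions and falling parton momentum densities, no causal amplitude exceeds the eikonal $\nu N$ cross section by more than a factor $2.76,\,1.97,\,1.78,\,1.72$. For heavy new physics of any kind, we also bound the integrated cross section by the $J=2$ wave of Drell-Yan production, with no operator expansion. Collider limits restrict the contribution of $n\ge3$ large dimensions to $4.6\times10^{-4}$ mb at $10^{20}$ eV.

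## 1 Introduction

Protons above about $5\times10^{19}$ eV cannot travel far through the microwave background [1], while neutrinos can. Jain, McKay, Panda and Ralston (JMPR) [2] proposed that neutrinos start the most energetic air showers by exchanging Kaluza-Klein (KK) gravitons. They continued the low-energy cross section upward in three trial ways, growing like $\log s$, $s$ and $s^2$. They obtained 1–100 mb above $10^{20}$ eV and inferred an upper bound of 1–10 TeV on the scale $M_S$ of the interaction.

A suppression of the cosmic ray flux has since been observed [3], but the size of the cross section remains a live question. A neutrino of about 220 PeV has been detected [4], while the latest IceCube absorption measurement ends at 10 PeV [5]. Limits from deep showers at higher energies depend on an assumed neutrino flux [6].

The unitarization was disputed early [7]. The standard calculation is now that of Emparan, Masip and Rattazzi [8], who combined an eikonal amplitude with an estimate of black hole production [9] and found too little energy deposition to explain the showers. They assume that strings and brane excitations add nothing outside the black hole radius. Their result describes one amplitude, and does not say how much larger another could be.

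The closest general results are dispersive. Goldberg and Weiler [10] related an integral of the $\nu N$ cross section to the low-energy forward amplitude. Häring and Zhiboedov [11] obtained a corresponding gravitational sum rule at large impact parameter. Finite-energy Froissart bounds are known in theories with a mass gap [12], which a KK continuum lacks. Li et al. [13] connected positivity to Drell-Yan data through dimension-8 operators.

We go beyond these results in two ways. First, we solve the extremal problem behind the three trial models: given the Born term, we find the largest integrated cross section and an amplitude that attains it. Second, we bound the cross section by a physical Drell-Yan partial wave at finite dilepton mass. To our knowledge Eqs. (10), (13), (16) and (17) are new. The forward sum rule is that of Ref. [10], which we evaluate with collider data.

## 2 The $\nu N$ Cross Section from a Tower of Spin-2 States

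We write $\sigma$ for the total cross section due to the new interaction, averaged over $\nu$ and $\bar\nu$, and $\hat\sigma$ for its partonic counterpart. The invariants $s,t,u$ are partonic. We neglect parton masses, the massless graviton and electroweak couplings, so interference with $Z$ exchange is omitted.

Let $a$ be a parton whose helicity has the same sign as the neutrino's, and let $\bar a$ be its conjugate, of opposite helicity. By CPT, $\nu\bar a$ and $\bar\nu a$ have equal cross sections. With the kinematic factors extracted, the elastic amplitudes are

$$
\begin{aligned}
\text{quarks:}\quad&\mathcal M_a=sF(s,t),&&\mathcal M_{\bar a}=uF(u,t),\\
\text{gluons:}\quad&\mathcal M_a=s^{3/2}(-u)^{1/2}G(s,t),&&\mathcal M_{\bar a}=s^{1/2}(-u)^{3/2}G(u,t).
\end{aligned}\tag{1}
$$

A tower of gravitons with positive spectral weight $d\mu$ gives

$$
F=c(t)\left(s+\tfrac34t\right),\qquad G=c(t),\qquad c(t)=\int\frac{d\mu(m)}{m^2-t}.\tag{2}
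$$

Replacing $c(t)$ by

$$
c\equiv c(0)=4\pi/M_S^4\tag{3}
$$

and averaging $|\mathcal M|^2/16\pi s^2$ over $a$ and $\bar a$ reproduces Eqs. (1) and (2) of JMPR. Their $M_S$ is therefore the parameter $\Lambda_T$ of Ref. [14], on which colliders quote limits.

In impact parameter space the Born phase is $s\tau(b)$, where

$$
\tau(b)=\frac1{4\pi}\int d\mu(m)\,K_0(mb),\qquad 2\int d^2b\,\tau(b)=c.\tag{4}
$$

For $n$ large flat dimensions, $d\mu=d^nm/M_D^{n+2}$ for $|m|<\Lambda$. We take $n\ge3$, so that $c$ is infrared finite. Since $K_0>0$, removing the cutoff increases the phase:

$$
s\tau(b)\le\left(\frac{b_c}{b}\right)^n,\qquad b_c^n=\frac{(4\pi)^{n/2-1}\Gamma(n/2)}{2}\,\frac{s}{M_D^{n+2}}.\tag{5}
$$

In the parton model, at a fixed factorization scale,

$$
\sigma(E)=\sum_a\int_0^1dx\,f_a(x)\,\hat\sigma_a(2m_NEx),\tag{6}
$$

where $f_a$ counts $a$ and $\bar a$ together. For bounds at a single energy we assume that each $xf_a(x)$ is nonincreasing, as is the case at high scales. Then $xf_a(x)=\int d\rho_a(X)\,\theta(X-x)$ with $d\rho_a\ge0$, and

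$$
\sigma(E)=\sum_a\int d\rho_a(X)\,L_a(2m_NEX),\qquad L_a(z)=\int_0^z\frac{ds}{s}\,\hat\sigma_a(s).\tag{7}
$$

The momentum sum rule reads $\sum_a\int X\,d\rho_a=1$.

Suppose that the forward amplitude is analytic and crossing symmetric, with $\mathcal M/s^2\to0$ at infinity. Cauchy's formula for the slope of $\mathcal M/s$ at $s=0$ and the optical theorem give the Goldberg-Weiler relation,

$$
\int_0^\infty\frac{ds}{s^2}\,\hat\sigma_a=\frac{\pi c}{2},\qquad\int_0^\infty\frac{dE}{E^2}\,\sigma=\pi m_Nc.\tag{8}
$$

The second form needs no parton model. Gravitons couple to the total stress tensor, whose forward nucleon matrix element is exactly $2p^\mu p^\nu$, so the low-energy amplitude is $c\,(2m_NE)^2$.

Equation (8) implies $L_a(z)\le\pi cz/2$, and hence

$$
\sigma(E)\le\pi m_NcE.\tag{9}
$$

The same bound follows without partons if $\sigma$ does not decrease above $E$.

### 2.1 Unitarity and Causality

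The sum rule fixes the total weight of the cross section. We now determine how much of it can lie at high energy.

Write the total cross section as $2\int d^2b\,[1-\mathrm{Re}\,S(s,b)]$. We call $S$ a *causal unitarization* of the Born term if, at each $b$:

- (a) $S$ is analytic and $|S|\le1$ for $\mathrm{Im}\,s>0$.
- (b) For $s>0$, the boundary values $S(s)$ and $S(-s)^*$ describe neutrinos and antineutrinos respectively.
- (c) The Born phase is recovered at low energy: $S(i\epsilon)=1-\tau\epsilon+o(\epsilon)$ as $\epsilon\downarrow0$.

Condition (a) is the usual statement of unitarity and absence of time advance [15]. Analyticity at fixed $b$ is the form taken by fixed-$t$ analyticity when $sb^2\gg1$ [11]. We adopt it as a hypothesis at all $b$. Equations (8) and (9) and Section 2.3 do not use it.

The class contains the eikonal $e^{i\tau s}$. It also allows resonances and absorption at any impact parameter, whether from black holes, strings or anything else.

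**Main result.** *Let $A$ be a measurable set of positive $s$, of weight $w=\int_Ads/s^2$. Every causal unitarization satisfies*

$$
\int_A\frac{ds}{s^2}\,\hat\sigma(s)\le B(w)\equiv\int d^2b\;2\tau(b)\arctan\frac{2w}{\tau(b)}.\tag{10}
$$

*For $A=(s_0,\infty)$, equality is attained for every $s_0$ by the single amplitude*

$$
S_K=\frac{1+i\tau s/2}{1-i\tau s/2}.\tag{11}
$$

The proof applies a sum rule to a nonlinear function of $S$. This device is familiar in the theory of passive systems [16].

Fix $b$ and an angle $0<\vartheta<\pi$. On the unit disc define the harmonic function

$$
h(\zeta)=\int_{-\pi}^{\pi}\frac{d\varphi}{2\pi}\,\frac{1-|\zeta|^2}{|e^{i\varphi}-\zeta|^2}\,\max(\cos\vartheta-\cos\varphi,\,0).
$$

It is bounded, nonnegative and continuous up to the circle. Comparing boundary values and using the maximum principle gives $h(\zeta)\ge\cos\vartheta-\mathrm{Re}\,\zeta$.

By (a), $h(S(s))$ is bounded and harmonic in the upper half plane. It is therefore the Poisson integral of its boundary values:

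$$
\frac{h(S(i\epsilon))}{\epsilon}=\frac1\pi\int_{-\infty}^\infty\frac{h(S(s))\,ds}{s^2+\epsilon^2}.
$$

Now let $\epsilon\downarrow0$. The right side converges monotonically. On the left, (c) gives $1-|S(i\epsilon)|^2=2\tau\epsilon+o(\epsilon)$, while $|e^{i\varphi}-S(i\epsilon)|^2\to2(1-\cos\varphi)$ uniformly for $|\varphi|\ge\vartheta$. Thus

$$
\int_{-\infty}^\infty\frac{ds}{s^2}\,h(S(s))=\tau\int_\vartheta^\pi d\varphi\,\frac{\cos\vartheta-\cos\varphi}{1-\cos\varphi}=\tau(\pi-\vartheta-\sin\vartheta).\tag{12}
$$

Integrating $1-\mathrm{Re}\,S\le1-\cos\vartheta+h(S)$ over $A\cup(-A)$ gives

$$
\int_{A\cup(-A)}\frac{ds}{s^2}\,(1-\mathrm{Re}\,S)\le2w(1-\cos\vartheta)+\tau(\pi-\vartheta-\sin\vartheta).
$$

Choose $\cot(\vartheta/2)=2w/\tau$. The first term becomes $\tau\sin\vartheta$, so the right side is $\tau(\pi-\vartheta)=2\tau\arctan(2w/\tau)$. By (b), integration over $d^2b$ yields Eq. (10). The case $w=\infty$ follows by monotone convergence.

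Finally, $S_K$ has unit modulus on the real axis and its only pole is at $s=-2i/\tau$. It satisfies (a)–(c), and its cross section is

$$
\hat\sigma_K=\int d^2b\,\frac{\tau^2s^2}{1+\tau^2s^2/4}.
$$

Integrating $\hat\sigma_K/s^2$ from $s_0$ to infinity gives exactly $B(1/s_0)$. This completes the proof.

The result passes to the nucleon without loss. From Eq. (6),

$$
\int_{E_0}^\infty\frac{dE}{E^2}\,\sigma(E)\le2m_N\sum_a\int_0^1dx\;xf_a(x)\,B\!\left(\frac1{2m_NE_0x}\right).\tag{13}
$$

This holds for any nonnegative parton distributions, and $S_K$ again gives equality.

Since $B(w)\le\pi c/2$, Eq. (10) also gives a second derivation of Eq. (9), with no assumption about the growth of the forward amplitude. In particular, no causal unitarization can keep growing like $s$ or $s^2$.

### 2.2 A Substitute for the Froissart Bound

Set $\alpha=2/n$. For the uncut phase $(b_c/b)^n$, the eikonal cross section is [8]

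$$
\hat\sigma_{\rm eik}=2\pi b_c^2\,\Gamma(1-\alpha)\cos(\pi\alpha/2).
$$

The same phase in Eq. (11) gives

$$
\hat\sigma_K=4\pi b_c^2\int_0^\infty\frac{dv}{1+4v^n}=2^{1-\alpha}\,\Gamma(1+\alpha)\,\hat\sigma_{\rm eik}\equiv ks^\alpha .\tag{14}
$$

The integrand of $B$ increases with $\tau$. By Eq. (5), therefore, $B(w)\le kw^{1-\alpha}/(1-\alpha)$ for any cutoff.

Apply Eq. (10) to the intervals $(v,z)$, whose weight is $1/v-1/z$:

$$
L_a(z)=\int_0^zdv\int_v^z\frac{ds}{s^2}\,\hat\sigma_a\le\frac{k}{1-\alpha}\int_0^zdv\left(\frac1v-\frac1z\right)^{1-\alpha}=\frac{\pi kz^\alpha}{\sin\pi\alpha}.\tag{15}
$$

We also have $L_a\le\pi cz/2$. The two bounds cross at $z=s_*$, where $s_*^{1-\alpha}=2k/(c\sin\pi\alpha)$. Their minimum equals $\int_0^z\hat\sigma_{\max}\,ds/s$, with $\hat\sigma_{\max}$ defined below. Substitution in Eq. (7) proves that *at every energy, for every causal unitarization,*

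$$
\sigma(E)\le\sum_a\int_0^1dx\,f_a(x)\,\hat\sigma_{\max}(2m_NEx),\qquad
\hat\sigma_{\max}(s)=\begin{cases}\pi cs/2,&s<s_*,\\ R_n\,\hat\sigma_{\rm eik}(s),&s>s_*,\end{cases}\tag{16}
$$

*where*

$$
R_n=2^{1-\alpha}\,\Gamma(1+\alpha)\,\frac{\pi\alpha}{\sin\pi\alpha}.
$$

Using Eq. (15) alone shows that $\sigma$ is at most $R_n$ times $\hat\sigma_{\rm eik}$ folded over all $x$. Equation (16) is stronger, and it stays finite for any distributions obeying the momentum sum rule.

### 2.3 The Crossed Channel

Colliders measure the amplitudes (1) in the annihilation channel, where $t>0$ is the squared dilepton mass. We first check that, for the flat tower with $3\le n\le6$, treating $c(t)$ as constant is conservative.

Put $r=\sqrt t/\Lambda<1$ and $\gamma_n=c(t+i0)/c$. Equation (2) gives

$$
\mathrm{Im}\,\gamma_n=\tfrac\pi2(n-2)r^{n-2},\qquad \gamma_{n+2}=1+\tfrac{n}{n-2}r^2\gamma_n,
$$

$$
\mathrm{Re}\,\gamma_3=1-r\,\mathrm{artanh}\,r,\qquad\mathrm{Re}\,\gamma_4=1+r^2\ln(r^{-2}-1).
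$$

For $n=4,5,6$, the real part is at least 1 when $r^2\le\frac12$, and the imaginary part exceeds 1 otherwise. For $n=3$, the imaginary part suffices when $r\ge2/\pi$. Below that value $\mathrm{artanh}\,r<1.19\,r$, so $|\gamma_3|^2\ge1+(\pi^2/4-2.38)r^2\ge1$. Hence $|c(t)|\ge c$ below the cutoff, and the true spin-2 rate is at least the contact rate.

A much more general statement holds when the new physics is heavy. We now drop Eq. (2) altogether and make two assumptions for $0\le t<T$:

- The amplitudes (1) obey fixed-$t$ dispersion relations, with $\mathcal M/s^2\to0$.
- Their absorptive parts are given by convergent partial wave series.

These are the standard assumptions below the first $t$-channel singularity [17]. Here $\sqrt T$ is the lowest new mass in that channel, and $t$-channel cuts from loops of Standard Model particles are neglected.

*Under these assumptions, the $J=2$ wave of $a\bar a\to\nu\bar\nu$ is that of contact graviton exchange with $c$ replaced by a number*

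$$
C_a(t)\ge\frac2\pi\int_0^\infty\frac{\hat\sigma_a(s)\,ds}{(s+2t/3)^2},\qquad0<t<T.\tag{17}
$$

The proof is a Froissart-Gribov argument, as in Ref. [12], with helicity included. In the order written, the four amplitudes (1) have helicity difference $\lambda=0,1,\frac12,\frac32$. Their Wigner functions are

$$
d^J_{\lambda\lambda}=(-u/s)^\lambda\,P^{(0,2\lambda)}_{J-\lambda}(1+2t/s).
$$

Unitarity gives $\mathrm{Im}\,\mathcal M=s(-u/s)^\lambda A_\lambda$, where

$$
A_\lambda(s,t)=\sum_J\sigma_J(s)\,P^{(0,2\lambda)}_{J-\lambda}(1+2t/s)
$$

and the $\sigma_J\ge0$ are the partial cross sections of that channel. The Jacobi polynomials have the expansion

$$
P^{(0,\beta)}_l(1+2t/s)=\sum_{j=0}^l\binom lj\binom{l+\beta+j}{j}\left(\frac ts\right)^j,
$$

so they are at least 1 for $t\ge0$. Each $A_\lambda$ is therefore at least the total cross section of its channel.

Define $H=\partial_sF$ for quarks and $H=G$ for gluons. Since $F/s$ and $G$ vanish at infinity, Cauchy's formula has no subtraction terms:

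$$
\begin{aligned}
H_q&=\frac1\pi\int ds'\left[\frac{A_0(s',t)}{(s'-s)^2}+\frac{A_1(s',t)}{(s'-u)^2}\right],\\
H_g&=\frac1\pi\int\frac{ds'}{s'}\left[\frac{A_{1/2}(s',t)}{s'-s}+\frac{A_{3/2}(s',t)}{s'-u}\right].
\end{aligned}
$$

In the annihilation region $s=-ty$ and $u=-t(1-y)$, with $y=(1+\cos\theta)/2$. Both cases then satisfy

$$
H\ge\frac1\pi\int ds'\left[\frac{\sigma_{\nu a}(s')}{(s'+ty)^2}+\frac{\sigma_{\nu\bar a}(s')}{(s'+t-ty)^2}\right].\tag{18}
$$

It remains to project onto $J=2$. For gluons the amplitude is proportional to $y^{3/2}(1-y)^{1/2}G$, and $d^2_{21}\propto y^{3/2}(1-y)^{1/2}$. For quarks it is proportional to $yF$, and $d^2_{11}=y(4y-3)$. An integration by parts gives

$$
\int_0^1y^2(4y-3)F\,dy=-t\int_0^1y^3(1-y)H\,dy.
$$

Contact exchange has $H=c$, so in both cases

$$
C_a=20\int_0^1y^3(1-y)H\,dy.
$$

The weight is a probability density with $\langle y\rangle=\frac23$ and $\langle1-y\rangle=\frac13$. The kernels in Eq. (18) are convex in $y$, so Jensen's inequality proves Eq. (17).

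The constant $2/\pi$ cannot be increased. A scalar pole $F=g^2/(m^2-s)$ saturates the inequality as $t/m^2\to0$.

Weak isospin carries the result over to left-handed charged leptons, with $u_L\leftrightarrow d_L$. Different partial waves add incoherently in the total annihilation rate, so neither vector exchange nor higher operators can cancel the required $J=2$ rate. JMPR argued that a large cross section points to spin-2 exchange. Equation (17) makes that inference quantitative.

## 3 Results

The table gives the factor $R_n$ of Eq. (16), rounded up. Its last row, rounded down, is the ratio (14) reached by $S_K$ as $\Lambda\to\infty$. No valid bound can have a smaller factor than that.

| $n$ | 3 | 4 | 5 | 6 |
|---|---|---|---|---|
| Upper bound on $\sigma/\sigma_{\rm eik}$ | 2.76 | 1.97 | 1.78 | 1.72 |
| Attained by $S_K$ | 1.13 | 1.25 | 1.34 | 1.41 |

For the integrated cross section (13) of the uncut tower, the last row is the exact maximum. Within the causal class, unknown strong dynamics can thus raise the eikonal cross section by less than a factor of three.

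As an example, take $n=4$ and $\Lambda=M_S$. Then $b_c^4=8s/M_S^6$ and $s_*=2\pi^2M_S^2$. Above $s_*$,

$$
\hat\sigma_{\max}=\sqrt2\,\pi^3\sqrt s/M_S^3 .
$$

For $M_S=1$ TeV and $\sqrt s=433$ TeV, the full energy available to a $10^{20}$ eV neutrino, this is $7.4\times10^{-3}$ mb. It is about 200 times below the value $\pi cs/2$ supplied by the sum rule alone.

We have not folded Eq. (16) with fitted parton distributions. The weaker Eq. (9) needs neither those fits nor hypothesis (a), and it already settles the air shower question:

$$
\sigma(E)\le1.45\ \text{mb}\left(\frac{E}{10^{20}\ \text{eV}}\right)\left(\frac{1\ \text{TeV}}{M_S}\right)^4.\tag{19}
$$

At $M_S=3$ TeV, where JMPR found tens of millibarns, Eq. (19) allows 0.18 mb even at $10^{21}$ eV. Reaching 1 mb at $10^{20}$ eV requires $M_S\le1.1$ TeV, and reaching 100 mb requires $M_S\le0.35$ TeV. These values replace the model-dependent range of 1–10 TeV.

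CMS finds $\Lambda_T>7.5$ TeV at 95% confidence from dileptons [18]. By Section 2.3 this limits $c$, provided the cutoff lies above the masses probed. Dijet angular distributions give 10.1 TeV if the contact approximation is also adopted at spacelike $t$ [19]. The resulting ceilings are listed below, with the Standard Model approximation $\sigma_{SM}=1.2\times10^{-5}\,\text{mb}\,(E/10^{18}\,\text{eV})^{0.4}$ used in Ref. [2].

| $E$ (eV) | $\sigma_{SM}$ (mb) | Ceiling from dileptons (mb) | Ceiling from dijets (mb) |
|---|---|---|---|
| $10^{16}$ | $1.9\times10^{-6}$ | $4.6\times10^{-8}$ | $1.4\times10^{-8}$ |
| $10^{18}$ | $1.2\times10^{-5}$ | $4.6\times10^{-6}$ | $1.4\times10^{-6}$ |
| $10^{20}$ | $7.6\times10^{-5}$ | $4.6\times10^{-4}$ | $1.4\times10^{-4}$ |

The ceilings include every final state and assume no neutrino flux. The fixed-target test of Ref. [10] was sensitive to about 100 mb setting in at $10^{18}$ eV. The dilepton limit on $\int\sigma\,dE/E^2$ is seven orders of magnitude lower.

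Equation (17) extends the argument beyond gravity. For $s\ge T>t$ we have $s+2t/3\le5s/3$, so

$$
\int_T^\infty\frac{ds}{s^2}\,\hat\sigma_a\le\frac{25\pi}{18}\,C_a(t).\tag{20}
$$

Suppose the new cross section is the same for all partons and for $\nu_e$ and $\nu_\mu$, and that $\sqrt T$ lies above the dilepton masses probed. Left-handed leptons supply half the graviton signal, which costs a factor $\sqrt2$ in amplitude. The dilepton column then applies to collisions with $s>T$ after multiplication by $25\sqrt2/9\simeq3.9$.

This last number is an estimate. It assumes the graviton acceptance, and that no deficit in the $J=1$ wave masks the excess. A direct experimental limit on the $J=2$ wave would remove both assumptions.

### 3.1 Signatures at Km-Scale Neutrino Detectors

JMPR predicted a sharp fall in the ratio of upward to downward events near 5 PeV. With the dilepton limit, Eq. (19) gives

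$$
\sigma/\sigma_{SM}\lesssim6\,(E/10^{20}\ \text{eV})^{0.6}.
$$

The optical depth of the Earth can then rise by at most about 2% at 5 PeV and 10% at 100 PeV, in any direction.

Event counts can be bounded without knowing the shape of $\sigma(E)$. Suppose that, in the energy range considered, the flux at the detector has equal $\nu$ and $\bar\nu$ parts and satisfies $E^2\Phi\le\Phi_0$. By Eq. (8), the rate of new interactions per nucleon is at most $4\pi^2m_Nc\,\Phi_0$. For $\Phi_0=10^{-7}$ GeV cm$^{-2}$ s$^{-1}$ sr$^{-1}$ and $M_S=7.5$ TeV, this is 0.11 events per gigaton per year. Equation (13) refines the count above any threshold in neutrino energy, and gives the exact maximum for an $E^{-2}$ flux.

Our numerical bounds do not cover $n=2$, where $c$ depends logarithmically on the compactification radius. Nor do they cover light non-gravitational mediators, although Eq. (10) holds for any positive Born phase linear in $s$.

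For $n\ge3$, a $10^{20}$ eV neutrino crossing the atmosphere vertically interacts gravitationally with probability below $3\times10^{-4}$. No causal choice of unitarization gives it a hadronic cross section.
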